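\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\def\per{\mathbf{Per}}
\def\fin{\mathbf{Fin}}
\def\A{\mathbb A}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}

\begin{document}

\title{Beta-expansions of $p$-adic numbers via power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11A63}
\keywords{beta-expansions, $p$-adic integers, Pisot-Chabauty numbers, finiteness property, power series}

\begin{abstract}
Scheicher, Sirvent and Surer described the $p$-adic integers whose expansion in a Pisot-Chabauty base is eventually periodic, and characterised the bases with the finiteness property. We give short elementary proofs of both theorems, based on one identity of formal power series.
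\end{abstract}
\maketitle

\section{Introduction}

Given a real base $\beta>1$, one expands $x\in[0,1)$ by iterating the map
$$
x\mapsto\beta x-\lfloor\beta x\rfloor
$$
and recording the integer parts that are removed. These \emph{beta-expansions} go back to R\'enyi and Parry \cite{Par,Ren}. By a theorem of Bertrand and Schmidt \cite{Ber,Sch80}, the numbers with an eventually periodic expansion in a Pisot base are exactly those in $\Q(\beta)\cap[0,1)$. Schmidt also showed that only Pisot and Salem bases can give such expansions to all rationals in $[0,1)$. The question of when all of $\Z[\beta^{-1}]\cap[0,1)$ has finite expansions was studied by Frougny and Solomyak \cite{FS}, and later translated into the language of shift radix systems (\emph{cf.}~\cite{srs1,Hol}).

Scheicher, Sirvent and Surer \cite{SSS} carried this theory over to the $p$-adic integers. They proved an analogue of the Bertrand-Schmidt theorem, a partial converse, and a criterion for the finiteness property \cite[Theorems 4.1, 4.4 and 5.4]{SSS}.

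Their proof of periodicity bounds the $p$-adic and the complex conjugates of all points of an orbit, and then inverts two Vandermonde matrices. Related arguments in other settings also rest on a discreteness property in $\Q(\beta)$. In \cite{BS,Vav}, bounds are taken at all places of this field, while the short proof of the real theorem in \cite{CCK} quotes the fact that the spectrum of a Pisot number has no accumulation point. For the $p$-adic finiteness criterion we know only the proof in \cite{SSS}. It uses the periodicity theorem, a change of basis, a result on two-dimensional shift radix systems, and a long induction that follows the coordinates of least valuation along an orbit.

We reprove the three results, with unchanged statements, as Theorems~\ref{thmper}, \ref{thmconv} and~\ref{thmfin}. The method is to divide the generating series of the digits, corrected by a polynomial, by the reversed minimal polynomial of $\beta$. The quotient $U$ has two expressions (Lemma~\ref{key}). Together they show that a multiple of $U$ has bounded integer coefficients, and periodicity follows. Moreover, the expansion is finite exactly when $U$ is a polynomial. This gives both directions of the finiteness criterion, and the induction is replaced by a look at the series $U$ of one test number. We need no Newton polygons, no matrices and no conjugates of orbit points. The only discreteness property used is that a bounded set of integers is finite.

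Several ingredients have a history. For real bases, identity \eqref{orbit} below is classical (\emph{cf.}~\cite{Par,Sol}), and $U$ is a relative of the complementary factor studied by Boyd \cite{Boyd}. Apart from finitely many terms, the coefficients of $U$ are the coordinates used in \cite[Section~5]{SSS}, which descend from \cite{srs1,Hol}. Bounds for sequences that almost satisfy a contracting linear recurrence are standard for shift radix systems (\emph{cf.}~\cite{srs1,PTW}), and convolution with a summable inverse of the minimal polynomial appears in \cite{Sch00}. The archimedean part of the proof of Theorem~\ref{thmconv} is the argument of \cite{SSS}, which follows \cite{Sch80}. Our contribution is the two-sided use of $U$ and the proofs of Theorems~\ref{thmper} and~\ref{thmfin} that result from it.

Section~2 fixes the notation and Section~3 sets up the power series. Periodic expansions are treated in Section~4 and finite ones in Section~5.

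\section{Basic definitions and auxiliary results}

Fix a prime $p$ and put $\A_p:=\Z[\frac1p]$, so that
$$
\A_p\cap\Z_p=\Z.
$$
Every $x\in\Q_p$ can be written in exactly one way as
$$
x=\lfloor x\rfloor_p+\{x\}_p,\qquad \lfloor x\rfloor_p\in\Z_p,\quad \{x\}_p\in\A_p\cap[0,1).
$$
The symbols $|\cdot|$ and $\lfloor\cdot\rfloor$ without index denote the complex modulus and the real floor function. We recall that a power series over a ring $A$ with constant term $1$ is a unit of $A[[t]]$.

Throughout, $\beta\in\Q_p$ satisfies $|\beta|_p>1$, and $\gamma:=\beta^{-1}\in p\Z_p$. If $\beta$ is algebraic, we write its minimal polynomial over $\Q$ as
\begin{equation}\label{minpol}
x^n-a_1x^{n-1}-\cdots-a_n
\end{equation}
and denote the other roots of \eqref{minpol} in an algebraic closure of $\Q_p$ by $\beta_2,\ldots,\beta_n$.

\begin{defn}[\emph{cf.}~\cite{SSS}]\label{defpc}
The number $\beta$ is a \emph{Pisot-Chabauty number} (PC number) if it is algebraic and
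\begin{enumerate}
\item[(i)] $a_1,\ldots,a_n\in\A_p$,
\item[(ii)] $|\beta_i|_p\leq1$ for $2\leq i\leq n$,
\item[(iii)] every complex root of \eqref{minpol} has modulus less than $1$.
\end{enumerate}
It is a \emph{Salem-Chabauty number} (SC number) if (i) and (ii) hold and every complex root of \eqref{minpol} has modulus $1$.
\end{defn}

We shall work with the reversed polynomial
$$
f(t):=1-a_1t-\cdots-a_nt^n=(1-\beta t)\,g(t),\qquad g(t):=\prod_{i=2}^n(1-\beta_it)\in\Q_p[t].
$$
It is irreducible over $\Q$ and vanishes at $\gamma$. Hence it divides every polynomial in $\Q[t]$ that vanishes at $\gamma$. The three conditions of Definition~\ref{defpc} say, respectively, that
\begin{equation}\label{pc}
f\in\A_p[t],\qquad g\in\Z_p[t],\qquad f\text{ has no complex zero with }|t|\leq1.
\end{equation}
Only the second needs a comment. If (ii) holds, then $g\in\Z_p[t]$ by the ultrametric inequality. If $g\in\Z_p[t]$, then the $\beta_i$ are roots of the monic polynomial $x^{n-1}g(1/x)\in\Z_p[x]$, so $|\beta_i|_p\leq1$.

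Two standard facts will be used for the converse statements. The first is Gauss's lemma on monic factors, applied to the reversed polynomials.

\begin{lem}\label{gauss}
Let $A$ be a principal ideal domain with field of fractions $K$. If $V\in K[t]$ divides $W\in A[t]$ in $K[t]$, and $V(0)=W(0)=1$, then $V\in A[t]$.
\end{lem}

\begin{lem}\label{circle}
If $f$ has a zero on the complex unit circle, then the set of complex zeros of $f$ is closed under inversion, and $f(\beta)=0$.
\end{lem}

\begin{proof}
If $\theta$ is such a zero, then so is $\bar\theta=1/\theta$. Hence $\theta$ is a common zero of $f(t)$ and of the minimal polynomial $t^nf(1/t)$ of $\beta$. Both are irreducible over $\Q$, so they are proportional.
\end{proof}

\section{Beta-expansions and power series}

Define $T:\Z_p\to\Z_p$ by $T(z):=\lfloor\beta z\rfloor_p$. The \emph{beta-expansion} of $z\in\Z_p$ is the sequence of digits
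$$
d_k:=\{\beta T^{k-1}(z)\}_p=\beta T^{k-1}(z)-T^k(z),\qquad k\geq1.
$$
They belong to the set
$$
\mathcal N:=\{d\in\A_p\cap[0,1):|d|_p\leq|\beta|_p\}.
$$
We collect the digits and the orbit in the formal series
$$
D_z(t):=\sum_{k\geq1}d_kt^k\in\A_p[[t]],\qquad R_z(t):=\sum_{k\geq0}T^k(z)\,t^k\in\Z_p[[t]].
$$
The definition of the digits then reads
\begin{equation}\label{orbit}
z-D_z=(1-\beta t)R_z.
\end{equation}
Series with $p$-adically bounded coefficients converge at $t=\gamma$, so \eqref{orbit} yields $z=D_z(\gamma)$.

\begin{defn}
We write $\per(\beta)$ for the set of $z\in\Z_p$ whose digits are eventually periodic, and $\fin(\beta)$ for the set of those whose digits are eventually zero.
\end{defn}

Thus $z\in\fin(\beta)$ means that $D_z$ is a polynomial, and $z\in\per(\beta)$ means that $(1-t^\ell)D_z$ is a polynomial for some $\ell\geq1$. Setting $t=\gamma$, we find
\begin{equation}\label{easy}
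\fin(\beta)\subset\A_p[\gamma]\cap\Z_p,\qquad\per(\beta)\subset\Q(\beta)\cap\Z_p.
\end{equation}

\begin{lem}\label{fullshift}
Every sequence $(d_k)_{k\geq1}$ in $\mathcal N$ is the beta-expansion of $\sum_{k\geq1}d_k\gamma^k\in\Z_p$.
\end{lem}

\begin{proof}
The tails $r_k:=\sum_{i\geq1}d_{k+i}\gamma^i$ lie in $\Z_p$ and satisfy $\beta r_{k-1}=r_k+d_k$. Hence $r_k=T(r_{k-1})$ and $d_k=\{\beta r_{k-1}\}_p$.
\end{proof}

Here is the identity behind both main results.

\begin{lem}\label{key}
Let $\beta$ be algebraic, and let $P\in\Q[t]$ be such that $z:=P(\gamma)\in\Z_p$. Then $h:=(P-z)/(1-\beta t)$ is a polynomial over $\Q_p$, and
\begin{equation}\label{U}
U=\sum_{k\geq0}u_kt^k:=\frac{P-D_z}{f}=\frac{R_z+h}{g}.
\end{equation}
Moreover, $z\in\fin(\beta)$ if and only if $U$ is a polynomial.
\end{lem}

\begin{proof}
Since $P-z$ vanishes at $\gamma$, it is divisible by $1-\beta t$. To obtain \eqref{U}, add $P-z=(1-\beta t)h$ to \eqref{orbit} and divide by $f=(1-\beta t)g$. If $U$ is a polynomial, so is $D_z=P-fU$. If $D_z$ is a polynomial, then $P-D_z\in\Q[t]$ vanishes at $\gamma$ and is therefore divisible by $f$.
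\end{proof}

\section{Periodic beta-expansions}

We start with the $p$-adic Bertrand-Schmidt theorem \cite[Theorem~4.1]{SSS}.

\begin{thm}\label{thmper}
For every PC number $\beta$, we have $\per(\beta)=\Q(\beta)\cap\Z_p$.
\end{thm}

\begin{proof}
One inclusion is in \eqref{easy}. For the other, write $z\in\Q(\beta)\cap\Z_p$ as $P(\gamma)$ with $P\in\Q[t]$, and apply Lemma~\ref{key}. Choose an integer $q\geq1$ with $qP\in\Z[t]$ and $qh\in\Z_p[t]$. By \eqref{pc}, $f$ is a unit of $\A_p[[t]]$ and $g$ is a unit of $\Z_p[[t]]$. The two fractions in \eqref{U} therefore show that
$$
qU\in\A_p[[t]]\cap\Z_p[[t]]=\Z[[t]].
$$
As $f$ has no zero in the closed complex unit disc, the coefficients of $1/f$ are absolutely summable. Those of $P-D_z$ are bounded in $\R$, so the integers $qu_k$ are bounded and take only finitely many values. Since $g$ and $h$ are polynomials, the coefficients $T^k(z)$ of $R_z=gU-h$ also take only finitely many values. Hence $z\in\per(\beta)$.
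\end{proof}

Next comes the partial converse \cite[Theorem~4.4]{SSS}.

\begin{thm}\label{thmconv}
If $\per(\beta)$ contains $1$ and infinitely many other positive integers, then $\beta$ is a PC number or an SC number.
\end{thm}

\begin{proof}
For each positive integer $m\in\per(\beta)$, choose $\ell\geq1$ such that
$$
W_m:=(1-t^\ell)(m-D_m)
$$
is a polynomial. It lies in $\A_p[t]$, vanishes at $\gamma$, and has constant term $m$. So $\beta$ is algebraic and $f$ divides $W_m$. Lemma~\ref{gauss}, applied to $W_1$, gives $f\in\A_p[t]$. Further, $g$ divides the polynomial $W_1/(1-\beta t)=(1-t^\ell)R_1$, which has coefficients in $\Z_p$ and constant term $1$. The same lemma gives $g\in\Z_p[t]$.

Suppose that $f$ has a complex zero $\theta$ with $|\theta|<1$. Then $W_m(\theta)=0$, so that
$$
m=D_m(\theta)\leq\frac{|\theta|}{1-|\theta|}
$$
for infinitely many positive integers $m$, which is absurd. Thus $f$ has no zero inside the unit circle. If it has none on the circle, then $\beta$ is a PC number. Otherwise Lemma~\ref{circle} shows that it has none outside, and $\beta$ is an SC number.
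\end{proof}

\section{Shift radix systems and finite beta-expansions}

The \emph{shift radix system} \cite{srs1} with parameter $\mathbf r=(r_1,\ldots,r_n)\in\R^n$ is the map
$$
\tau_{\mathbf r}:\Z^n\to\Z^n,\qquad
(z_1,\ldots,z_n)\mapsto(z_2,\ldots,z_n,-\lfloor r_1z_1+\cdots+r_nz_n\rfloor).
$$
Let $\mathcal D_n^0$ be the set of all $\mathbf r$ for which every orbit reaches the fixed point $\mathbf 0$. For algebraic $\beta$, put $\mathbf a:=(a_n,\ldots,a_1)$. Two short lemmas translate the conditions that will occur in Theorem~\ref{thmfin}.

\begin{lem}\label{srs}
We have $-\mathbf a\in\mathcal D_n^0$ if and only if every integer sequence $(u_k)_{k\geq0}$ with
\begin{equation}\label{rec}
a_1u_{k-1}+\cdots+a_nu_{k-n}-u_k\in[0,1)
\end{equation}
for all $k\geq n$ is eventually zero.
\end{lem}

\begin{proof}
Condition \eqref{rec} means $u_k=\lfloor a_1u_{k-1}+\cdots+a_nu_{k-n}\rfloor$. Equivalently, $\tau_{-\mathbf a}$ sends $-(u_{k-n},\ldots,u_{k-1})$ to $-(u_{k-n+1},\ldots,u_k)$. The initial values $u_0,\ldots,u_{n-1}$ are arbitrary.
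\end{proof}

Note that the expression in \eqref{rec} is the coefficient of $t^k$ in $-f\sum_ju_jt^j$.

\begin{lem}\label{modp}
Suppose that $g\in\Z_p[t]$. Then $|a_i|_p\leq|\beta|_p$ for all $i$. Moreover, $g\equiv1\pmod p$ if and only if $|a_i|_p<|a_1|_p$ for $2\leq i\leq n$.
\end{lem}

\begin{proof}
Write $g=g_0+\cdots+g_{n-1}t^{n-1}$, where $g_0=1$. From $\gamma f=(\gamma-t)g$ and $\gamma\in p\Z_p$ we get $\gamma a_i\in g_{i-1}+p\Z_p$ for $1\leq i\leq n$. Thus $|\gamma a_1|_p=1$ and $|\gamma a_i|_p\leq1$, with strict inequality exactly when $p$ divides $g_{i-1}$.
\end{proof}

We can now prove the finiteness criterion \cite[Theorem~5.4]{SSS}.

\begin{thm}\label{thmfin}
A base $\beta\in\Q_p$ with $|\beta|_p>1$ has the property
\begin{equation}\label{F}\tag{F}
\fin(\beta)=\A_p[\beta^{-1}]\cap\Z_p
\end{equation}
if and only if it is a PC number and the coefficients of \eqref{minpol} satisfy
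\begin{subequations}
\begin{gather}
|a_i|_p<|a_1|_p\quad\text{for }2\leq i\leq n,\label{conda}\\
-\mathbf a\in\mathcal D_n^0.\label{condb}
\end{gather}
\end{subequations}
\end{thm}

\begin{proof}
Assume first that $\beta$ is a PC number satisfying \eqref{conda} and \eqref{condb}. By \eqref{easy}, it suffices to show that $z=P(\gamma)\in\Z_p$ lies in $\fin(\beta)$ whenever $P\in\A_p[t]$. The series $U$ of Lemma~\ref{key} belongs to $\A_p[[t]]$. Choose $m\geq1$ with $p^mh\in\Z_p[t]$. Then
$$
U=\frac{R_z+h}{g}=h\sum_{j=0}^{m-1}(1-g)^j+\frac{R_z+h(1-g)^m}{g}.
$$
The first summand is a polynomial. The second lies in $\Z_p[[t]]$, because $g\equiv1\pmod p$ by Lemma~\ref{modp}. Hence $u_k\in\A_p\cap\Z_p=\Z$ for large $k$. Since $-fU=D_z-P$, condition \eqref{rec} also holds for large $k$. By Lemma~\ref{srs}, applied to a tail of $(u_k)$, the series $U$ is a polynomial. So $z\in\fin(\beta)$.

\smallskip
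Conversely, assume \eqref{F}. Then $\Z\subset\fin(\beta)\subset\per(\beta)$, so $\beta$ is a PC number or an SC number by Theorem~\ref{thmconv}. In particular, $f\in\A_p[t]$ and $g\in\Z_p[t]$.

\smallskip
\emph{The base is not an SC number.} Otherwise $f(\beta)=0$ by Lemma~\ref{circle}. As $f$ divides the polynomial $1-D_1$, this gives
$$
1=d_1\beta+\cdots+d_m\beta^m,
$$
where $d_m$ is the last non-zero digit of $1$. But $d_m\in\A_p\setminus\Z$, so $|d_m\beta^m|_p>|\beta|_p^m$. All other terms on both sides have $p$-adic absolute value at most $|\beta|_p^m$, a contradiction.

\smallskip
\emph{Condition \eqref{conda} holds.} Choose $m\geq1$ with $\varepsilon:=-p^m\beta\in p\Z_p$, and apply Lemma~\ref{key} to
$$
P(t):=p^{-m}t-\{p^{-m}\gamma\}_p\in\A_p[t].
$$
Here $z=\lfloor p^{-m}\gamma\rfloor_p$ and $h=1/\varepsilon$. By \eqref{F}, the series $U$ is a polynomial, and by \eqref{U},
$$
g\cdot\varepsilon U=1+\varepsilon R_z.
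$$
Since $g$ is a unit of $\Z_p[[t]]$, the polynomial $\varepsilon U$ has coefficients in $\Z_p$. Reducing modulo $p$, we see that $g$ becomes a unit of $\mathbb F_p[t]$, that is, a constant. So $g\equiv1\pmod p$, and Lemma~\ref{modp} gives \eqref{conda}.

\smallskip
\emph{Condition \eqref{condb} holds.} Let $(u_k)$ be an integer sequence satisfying \eqref{rec} for all $k\geq n$, and put $U:=\sum_ku_kt^k$. Split
$$
fU=P-D,\qquad P\in\A_p[t],\quad\deg P<n,\quad D=\sum_{k\geq n}d_kt^k.
$$
Then $d_k\in\A_p\cap[0,1)$ by \eqref{rec}, and $|d_k|_p\leq|\beta|_p$ by Lemma~\ref{modp}. Lemma~\ref{fullshift} shows that $D=D_z$ for $z:=D(\gamma)\in\Z_p$. Setting $t=\gamma$ in $fU=P-D$ gives $z=P(\gamma)$, so $z\in\fin(\beta)$ by \eqref{F}. By Lemma~\ref{key}, $U$ is a polynomial, and \eqref{condb} follows from Lemma~\ref{srs}.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thmfin} does not use Theorem~\ref{thmper}. Its first half does not use condition (iii) of Definition~\ref{defpc} either, so (iii) follows from (i), (ii), \eqref{conda} and \eqref{condb}.
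\end{rem}

\begin{expl}
Let $p=2$, and let $\beta$ be the root of $x^2+\frac12x+\frac12$ with $|\beta|_2=2$. This PC number, taken from \cite{SSS}, violates \eqref{conda}. The test number in the proof above, with $m=2$, is $z=\frac\gamma4-\frac12$. From $\gamma^2+\gamma+2=0$ we obtain
$$
z=\frac{\gamma^2+\gamma^3}{2(1-\gamma^3)},
$$
so by Lemma~\ref{fullshift} its digits repeat the block $0,\frac12,\frac12$. The associated series is
$$
U=\frac{-1+t-t^2}{2(1-t^3)}.
$$
Its coefficients $\pm\frac12$ take finitely many values, as in the proof of Theorem~\ref{thmper}. They never become integers, so the shift radix system never takes over.
\end{expl}

\end{document}
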